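\documentclass[amsmath,amssymb,pra]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Many-Body Theory of Vortex Precession in Bose-Einstein Condensates
at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the precessional frequency of off-axis vortices and vortex
arrays at finite temperature from the $N$-body Schr\"odinger equation,
with a proven error bound. The result holds in any fixed mode basis, at
any coupling, for configurations that are stable at fixed angular
momentum and free of accidental resonances. It is uniform in the
temperature up to $T=N^{1-\delta}$, for any $\delta>0$. We obtain the
thermal shift of the frequency, its zero-point correction and the shape
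of the precession line, all from zero-temperature Bogoliubov modes. The
shift is accompanied by a broadening which a rigidly rotating
Hartree-Fock-Bogoliubov solution does not describe. For a single vortex
in the lowest Landau level we evaluate the shift explicitly, and show
that inside the cloud it is positive at every temperature.
\end{abstract}

\maketitle

\section{Introduction}

A vortex displaced from the axis of a trapped superfluid precesses about
that axis, and so does a vortex array. At zero temperature the frequency
follows from the Gross-Pitaevskii equation (GPE), as reviewed in
Ref.~\cite{fetter}. At finite temperature it has been computed
numerically in the Popov approximation \cite{iso}, from kinetic theory
\cite{zng} and with classical fields \cite{wright}. Wild and Hutchinson
\cite{wh} made \emph{a priori} predictions for single vortices and for
arrays by solving the condensate continuity equation together with
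orthogonalized Hartree-Fock-Bogoliubov (HFB) equations. Recent analytical
work treats the friction exerted on a vortex by a thermal reservoir
\cite{krause}. Each of these theories replaces the many-body dynamics by
an approximate one, and none bounds the resulting error in the frequency.
This matters because the thermal shift is itself a fluctuation
correction.

Here we solve the prediction problem of Ref.~\cite{wh} for the exact
dynamics, to first order in the thermal fraction. We eliminate the phase
of the condensate and the orientation of the vortices exactly, so that no
zero mode remains. We then follow the density correlation function for
times long enough to resolve the thermal shift. We prove that it is a
Bose-weighted sum of precessing components, whose frequencies are
derivatives of the Bogoliubov energy levels with respect to angular
momentum. This gives the center and the shape of the precession line
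without a self-consistent calculation. We prove the result first for a
thermal quasi-particle state built on any stable configuration, and then
for the canonical ensemble when that configuration is the global minimum.
As an illustration we treat a single vortex in the lowest Landau level.

Several ingredients have precedents. The relation
$\Omega=\partial F/\partial L$ is standard thermodynamics. Dephasing by
fluctuating quasi-particle numbers was found for the phase of a
condensate by Sinatra, Castin and Witkowska \cite{scw}, and rotational
damping in nuclei \cite{nuclei} has a similar origin. Our main tool is
the quantum Birkhoff normal form \cite{bnf}. Bogoliubov energies have
been justified rigorously for rotating gases \cite{ns}, and
$1/N$ expansions are known for a unique condensate \cite{bps}. Precession
involves the splitting between neighboring angular momenta, to an
accuracy better than $1/N$, for all thermally populated levels. The
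control of these splittings, and the dynamical formula that results, are
to our knowledge new.

\section{Formalism}

We consider $N$ bosons in an axially symmetric trap in two or three
dimensions, and set $\hbar=k_B=1$. A contact interaction requires a
cutoff. As in the calculations of Ref.~\cite{wh} we use a finite basis,
$\hat\psi=\sum_{j=0}^{M}\xi_j a_j$. The $\xi_j$ are bounded orthonormal
eigenfunctions of $l=-i\partial_\theta$ with eigenvalues $l_j$, and all
one-body operators are projected onto their span. The Hamiltonian is
\begin{equation}
H=\int d\mathbf r\Big[\hat\psi^\dag h\hat\psi
+\frac{G}{2N}\hat\psi^\dag\hat\psi^\dag\hat\psi\hat\psi\Big],
\qquad G=gN,
\label{H}
\end{equation}
where $h$ commutes with $l$. We keep $G$ and $M$ fixed as $N\to\infty$,
and work at a definite total angular momentum $L=N\ell$. Primes on
functions of $\ell$ denote derivatives.

The GPE energy is
$\cE[\phi]=\langle\phi,h\phi\rangle+\frac G2\int|\phi|^4$. A normalized
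condensate $\phi$ precesses rigidly at frequency $\Omega_0$ if
\begin{equation}
(h-\Omega_0 l+G|\phi|^2)\phi=\mu\phi .
\label{gpe}
\end{equation}
We make two assumptions about it.

(A) It is a local minimum of $\cE$ at fixed norm and fixed
$\langle\phi,l\phi\rangle=\ell$. The constrained Hessian is positive,
except along a change of phase and a rotation.

(B) The angular momenta present in $\phi$ are congruent modulo an integer
$s\ge1$, and two of them differ by exactly $s$.

Thus $s$ is the order of rotational symmetry of the density. It is $1$
for an off-axis vortex, $3$ for a triangle and $6$ for a centered
hexagon. We label the two modes in (B) by $0$ and $1$. Subtracting $l_0$
from $l$ shifts $L$ and $\mu$ but changes no frequency, so we take
$l_0=0$ and $l_1=s$.

The two symmetries allow us to make the amplitudes of these modes
positive. Then $\phi=(\sqrt{y_0},\sqrt{y_1},z_2,\dots,z_M)$ with
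\begin{equation}
y_1=\frac1s\Big(\ell-\sum_{j\ge2}l_j|z_j|^2\Big),\qquad
y_0=1-y_1-\sum_{j\ge2}|z_j|^2,
\label{y}
\end{equation}
and $\cE$ becomes a function $E(z,\ell)$ with a nondegenerate minimum
$z_*$. By the implicit function theorem, $z_*(\ell)$ is analytic on an
open interval $I$ on which (A) and (B) hold. We write $y_{i*}$ for the
values of $y_i$ there and $e(\ell)=E(z_*,\ell)$, so that $\Omega_0=e'$.
Both $E$ and $z_*$ are invariant under $z_j\to e^{2\pi il_j/s}z_j$.

The $z_j$ are canonical coordinates for the GPE flow at fixed norm and
$\ell$, modulo the two symmetries. Hence the $d=M-1$ normal-mode
frequencies $\epsilon_k$ of $E$ are the positive eigenvalues of the
Bogoliubov-de Gennes equations (BdGEs) in the co-rotating frame,
\begin{equation}
Au_k+G\phi^2v_k=\epsilon_ku_k,\quad
A^*v_k+G\phi^{*2}u_k=-\epsilon_kv_k,\quad
A=h-\Omega_0l-\mu+2G|\phi|^2 .
\label{bdg}
\end{equation}
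If $\mathsf H$ is the Hessian of $E$ and $\mathsf S$ the symplectic
matrix, the modes are obtained by diagonalizing the Hermitian matrix
$i\mathsf H^{1/2}\mathsf S\mathsf H^{1/2}$. By Rellich's theorem
\cite{kato} they can be chosen analytic on $I$. They can also be chosen
to be eigenmodes of the rotation by $2\pi/s$, with charges $\kappa_k$
modulo $s$.

The same elimination can be carried out exactly in the quantum problem.
At given $N$ and $L$, the occupations of modes $2,\dots,M$ determine
those of modes $0$ and $1$. We may therefore regard the $(N,L)$ sector as
a subspace of the Fock space $\cF$ of modes $2,\dots,M$. Let $\hat y_i$
be given by Eq.~(\ref{y}) with $|z_j|^2$ replaced by $a_j^\dag a_j/N$,
and let $\Gamma=\exp(2\pi i\sum_{j\ge2} l_ja_j^\dag a_j/s)$. The sector
is defined by
\begin{equation}
\Gamma=e^{2\pi iL/s},\qquad \hat y_0\ge0,\qquad \hat y_1\ge0 .
\end{equation}
We assume that it is not empty, and denote its projector by $P$.

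Each normally ordered monomial in Eq.~(\ref{H}) acts on the sector as
\begin{equation}
N\,(a^\dag/\sqrt N)^\alpha\,F(\hat y_0,\hat y_1)\,(a/\sqrt N)^\beta .
\label{mono}
\end{equation}
Here $\alpha$ and $\beta$ are multi-indices for modes $2,\dots,M$. The
function $F$ is a constant times at most four factors
$\max(\hat y_i+c/N,0)^{1/2}$, with constants $c$ independent of $N$ and
$L$. These factors are the matrix elements of the eliminated operators.
The sum of the terms (\ref{mono}) is a symmetric operator
$\tilde H(\ell)$ on $\cF$. It commutes with $\Gamma$ and $P$, and it
equals $H$ on the sector. The angular momentum now enters only as a
parameter.

Let $U(\ell)$ be the unitary operator that displaces $a_j$ by
$\sqrt N z_{*j}$ and performs the Bogoliubov transformation to the normal
modes. Thus $U^\dag a_jU-\sqrt Nz_{*j}$ is linear in fixed oscillator
operators $b_k,b_k^\dag$. We choose the phase of $U$ so that
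$U^\dag\partial_\ell U$ is $\sqrt N$ times a linear form in $b,b^\dag$
plus an $N$-independent quadratic form. We define
\begin{equation}
K(\ell)=\sum_k\epsilon_k(\ell)\,b_k^\dag b_k,\qquad
\cN=1+\sum_kb_k^\dag b_k .
\end{equation}
The quasi-particle vacuum is an eigenvector of $\Gamma$, and it overlaps
the invariant coherent state at $z_*$. Its eigenvalue is therefore $1$,
and $\Gamma_0\equiv U^\dag\Gamma U=\exp(2\pi i\sum_k\kappa_kb_k^\dag b_k/s)$.
The quasi-particle numbers $n_k$ consequently obey the selection rule
\begin{equation}
\sum_k\kappa_kn_k\equiv L\pmod s .
\label{rule}
\end{equation}
Let $\rho_0=e^{-K/T}/\cZ$ on the states satisfying Eq.~(\ref{rule}), and
let $\langle\cdot\rangle_T$ be the corresponding average. The thermal
vortex state is the normalized $N$-body state
$\rho_B\propto PU\rho_0U^\dag P$.

\section{Calculation of Precessional Frequencies}

Precession is observed in the angular harmonics of the density. Let
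$q(\mathbf r)$ be a bounded function proportional to $e^{im\theta}$, with
$m$ a fixed nonzero multiple of $s$. We define
\begin{equation}
Q=\frac1N\int q\,\hat\psi^\dag\hat\psi,\qquad
q_0=\int q\,|\phi|^2,\qquad
C(t)=\Tr\big[\rho\,e^{iHt}Q^\dag e^{-iHt}Q\big].
\end{equation}
A density rotating rigidly at frequency $\Omega$ would give
$C(t)=|q_0|^2e^{-im\Omega t}$.

Fix $T_0>0$, $0<\delta<1$ and an integer $R\ge2+2/\delta$. We call $\ell$
exceptional if it is an isolated zero of $\sum_k\nu_k\epsilon_k(\ell)$
for some integers $\nu_k$ with $\sum_k|\nu_k|\le R$. By analyticity, a
compact subinterval of $I$ contains only finitely many such points.
Resonances that hold identically in $\ell$ are allowed. Our main result,
which we prove in Secs.~\ref{evol} and \ref{canon}, is the following.

\medskip\noindent\textbf{Theorem.}
\emph{Assume (A) and (B), and let $I_0\subset I$ be a compact interval
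without exceptional points. Let $L/N=\ell\in I_0$,
$T_0\le T\le N^{1-\delta}$ and $f=T/N$. Define}
\begin{equation}
\Omega_n=\Omega_0+\frac1N\Big(E_1'+\sum_kn_k\epsilon_k'\Big),\qquad
E_1=\frac12\Big(\sum_k\epsilon_k-\tr A\Big).
\label{omn}
\end{equation}
\emph{(i) For $\rho=\rho_B$, large $N$ and all $t$,}
\begin{equation}
C(t)=|q_0|^2\,e^{-im^2e''t/2N}\,
\big\langle e^{-im\Omega_nt}\big\rangle_T
+O\big(f^{1/2}+|t|f^{3/2}\big),
\label{main}
\end{equation}
\emph{with a constant independent of $N$, $L$, $T$ and $t$.}

\noindent\emph{(ii) Suppose that, for each $\ell\in I_0$, $\phi$ is the
only global minimizer at that $\ell$, up to phase and rotation. Then
Eq.~(\ref{main}) also holds for the canonical state
$\rho_G\propto Pe^{-H/T}$, with an additional error that tends to zero as
$N\to\infty$, uniformly in $L$, $T$ and $t$.}
\medskip

The parameter $f$ is of the order of the non-condensed fraction. The
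corrections in Eq.~(\ref{omn}) produce phases of order one at $t\sim1/f$,
where the error is only $O(f^{1/2})$. The factor containing $m^2$ is the
recoil caused by transferring $m$ units of angular momentum.

The center of the precession line and its variance are
\begin{equation}
\Omega(T)=\Omega_0+\frac{E_1'}{N}+\delta\Omega,\qquad
\delta\Omega=\frac1N\sum_k\langle n_k\rangle_T\,\epsilon_k',\qquad
\sigma^2=\frac1{N^2}\sum_{k,k'}\epsilon_k'\epsilon_{k'}'\,
\mathrm{Cov}(n_k,n_{k'}).
\label{shift}
\end{equation}
Thus $N\delta\Omega$ is the $\ell$ derivative of the quasi-particle free
energy $-T\ln\cZ$. The line shape is also explicit:
\begin{equation}
\big\langle e^{-i\tau\sum_kn_k\epsilon_k'}\big\rangle_T
=\frac{\cZ(\tau)}{\cZ(0)},\qquad
\cZ(\tau)=\frac1s\sum_{j=0}^{s-1}e^{-2\pi ijL/s}
\prod_k\frac1{1-e^{2\pi ij\kappa_k/s-\epsilon_k/T-i\tau\epsilon_k'}},
\label{shape}
\end{equation}
with $\tau=mt/N$. The sum over $j$ imposes Eq.~(\ref{rule}). For an array
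at low temperature, the thermal shift therefore depends on $L$ modulo
$s$.

These quantities require one solution of the GPE, one diagonalization of
the BdGEs and one linear equation, which serve for all temperatures.
Differentiating Eq.~(\ref{gpe}) gives
\begin{equation}
A\phi'+G\phi^2\phi'^*=(\mu'+e''l)\phi,\qquad
\mathrm{Re}\langle\phi,\phi'\rangle=0,\qquad
2\,\mathrm{Re}\langle l\phi,\phi'\rangle=1 .
\end{equation}
These equations determine $\mu'$, $e''$ and, up to the two symmetry
directions, $\phi'$. With $\int(|u_k|^2-|v_k|^2)=1$, first-order
perturbation theory in Eq.~(\ref{bdg}) then gives
\begin{equation}
\epsilon_k'=\int\Big[u_k^*A'u_k+v_k^*A'^*v_k
+2G\,\mathrm{Re}\big(u_k^*v_k(\phi^2)'\big)\Big],\qquad
A'=2G(|\phi|^2)'-\mu'-e''l .
\end{equation}

Equation (\ref{main}) differs qualitatively from the stationary solutions
of Ref.~\cite{wh}, which have a single sharp frequency. For $s=1$ the
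$n_k$ are independent, with means $\bar n_k=n_B(\epsilon_k)$, where
$n_B(x)=(e^{x/T}-1)^{-1}$. Then
$\sigma^2=N^{-2}\sum_k\epsilon_k'^2\bar n_k(\bar n_k+1)$, and the
Cauchy-Schwarz inequality yields
\begin{equation}
|\delta\Omega|\le\sigma\Big(\sum_ke^{-\epsilon_k/T}\Big)^{1/2}.
\label{cs}
\end{equation}
A thermal shift cannot occur without a thermal width. For any $s$,
Eq.~(\ref{shape}) shows that $|C(t)|$ varies on the time scale $1/f$
unless all $\epsilon_k'$ vanish, so no choice of a single frequency
reproduces it. This loss of orientation is in qualitative agreement with
the wandering of the vortex angle in the simulations of
Ref.~\cite{wright}.

\section{Evolution of the Thermal State}
\label{evol}

We now prove part (i). In this section $\Psi$ denotes a vector in $\cF$
or a Hilbert-Schmidt operator on $\cF$, with the corresponding norm, and
it is assumed to obey Eq.~(\ref{rule}). We call $\Psi$ \emph{thermal} if
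$\|\cN^k\Psi\|\le C_kT^k$ for every $k$. The operator $\rho_0^{1/2}$ is
thermal. Indeed, the bounds hold for the unconstrained Bose distribution.
In that distribution each $n_k$ takes every residue modulo $s$ with
probability bounded below for $T\ge T_0$, so imposing Eq.~(\ref{rule})
changes only the constants.

An operator has \emph{order} $r$ if it is $N^{1-r/2}$ times a polynomial
of degree at most $r$ in $b,b^\dag$, with coefficients smooth in $\ell$.
It is then $O(Nf^{r/2})$ on thermal vectors. The commutator of operators
of orders $r$ and $r'$ has order $r+r'-2$. A quantity that is $O(f^k)$
for every $k$ is called \emph{negligible}. Since $f\le N^{-\delta}$, it
remains negligible when multiplied by any power of $N$.

\emph{Expansion of the Hamiltonian.}
The operator $U^\dag(\hat y_i-y_{i*})U$ is a polynomial in $b/\sqrt N$,
$b^\dag/\sqrt N$ and $1/N$ without constant term. Its $k$th power is
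therefore $O(f^{k/2})$ on thermal vectors. Since $y_{i*}>0$, Chebyshev's
inequality shows that $(1-P)U\Psi$ is negligible.

The function $\max(y,0)^{1/2}$ differs from its Taylor polynomial of
degree $R$ at $y_{i*}$ by at most $C|y-y_{i*}|^{R+1}$, for all real $y$.
We insert this into Eq.~(\ref{mono}) by the spectral theorem. The
creation operators on the left are bounded by a power of
$1+\sum_ja_j^\dag a_j/N$, which commutes with the $\hat y_i$. For thermal
$\Psi$ we obtain
\begin{equation}
U^\dag\tilde HU\Psi=\Big[Ne+E_1+K+\sum_{r=3}^RH_r\Big]\Psi
+O\big(Nf^{(R+1)/2}\big).
\label{exp}
\end{equation}
Each $H_r$ is Hermitian, has order $r$ and commutes with $\Gamma_0$.
There is no linear term because $z_*$ is a critical point.

To identify the constant $E_1$ we use Weyl (symmetric) ordering. In all
$M+1$ modes, the Weyl symbol of $H$ at amplitudes $\sqrt N\phi$ is
$N\cE[\phi]-\frac12\tr(h+2G|\phi|^2)+O(1/N)$. In modes $0$ and $1$, a
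Weyl-ordered monomial of degree $r$ connects occupations $n,n'\sim N$
with matrix element $[(n+n'+1)/2]^{r/2}$, up to a relative error
$O(N^{-2})$. To the same accuracy, evaluating a function of the remaining
occupations midway between the initial and final states amounts to
multiplying Weyl symbols, with $a_j^\dag a_j\to N|z_j|^2-\frac12$. The
symbol of $\tilde H$ is thus found by eliminating the two amplitudes with
the shifted constraints
\[
\|\phi\|^2=1+\frac{M+1}{2N},\qquad
\langle\phi,l\phi\rangle=\ell+\frac{\tr l}{2N}.
\]
By Eq.~(\ref{gpe}) these shifts add $\frac12\tr(\mu+\Omega_0l)$ at $z_*$,
so the term of order $N^0$ in the symbol equals $-\frac12\tr A$ there.
The Weyl-ordered quadratic part is $K+\frac12\sum_k\epsilon_k$. Together
these give the value of $E_1$ in Eq.~(\ref{omn}).

\emph{Removal of the nonresonant terms.}
We seek an anti-Hermitian operator $Y=\sum_{r=3}^RY_r$, with $Y_r$ of
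order $r$, that simplifies the bracket in Eq.~(\ref{exp}) under
conjugation by $e^Y$. At order $r$ the conjugated operator is
$[K,Y_r]+X_r$, where $X_r$ is Hermitian and depends only on the $H_{r'}$
with $r'\le r$ and the $Y_{r'}$ with $r'<r$. We have
\[
[K,b^{\dag\alpha}b^\beta]
=(\alpha-\beta)\cdot\epsilon\;b^{\dag\alpha}b^\beta .
\]
The function $(\alpha-\beta)\cdot\epsilon(\ell)$ either vanishes
identically on $I$ or is bounded away from zero near $I_0$. We cancel all
monomials of the second kind by the choice of $Y_r$, and call the
remainder $Z_r$. Both $Y_r$ and $Z_r$ are smooth in $\ell$ and commute
with $\Gamma_0$. The operator
\begin{equation}
Z(\ell)=Ne+E_1+K+\sum_{r=3}^RZ_r
\end{equation}
commutes with $K(\ell_1)$ for \emph{every} $\ell_1\in I$, and hence also
with $K'(\ell)$. The eigenspaces of $K$ are finite dimensional and $K+1$
is comparable with $\cN$. Thus $e^{-iZt}$ is well defined, and it
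preserves thermal vectors uniformly in $t$.

To justify the conjugation, let $\Theta$ project onto $\cN\le N$ and put
$Y_c=\Theta Y\Theta$. Each monomial of $Y_c$ changes $\cN$ by a bounded
amount and is bounded by $C\cN$. It follows that
$\|[\cN^k,Y_c]\cN^{-k}\|\le C_k$. By Gronwall's inequality,
$e^{xY_c}$ preserves thermal vectors for $|x|\le1$. On such vectors
$1-\Theta$ is negligible, even after multiplication by powers of $\cN$.
We may therefore replace $Y_c$ by $Y$ in any fixed number of commutators.

Now apply Taylor's formula in $x$, with integral remainder, to
$e^{-xY_c}Xe^{xY_c}\Psi$, where $X$ is the bracket in Eq.~(\ref{exp}).
Each commutator raises the order by at least one. With
$V(\ell)=Ue^{Y_c}$ we find
\begin{equation}
(\tilde HV-VZ)\Psi=O\big(Nf^{(R+1)/2}\big)=O(f^{3/2}),
\end{equation}
where the last step uses $R\ge2+2/\delta$. Since $HP=P\tilde H$,
Duhamel's formula gives
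\begin{equation}
e^{-iHt}PV\Psi=Ve^{-iZt}\Psi+O(|t|f^{3/2})+\text{negligible}.
\label{duh}
\end{equation}
The state therefore stays close to the same GPE configuration for
$|t|\ll f^{-3/2}$. The decay of $|C(t)|$ is not a decay of the vortices.

\emph{Comparison of two angular momenta.}
The operator $Q$ maps the sector $L$ to the sector $L+m$, which has the
same selection rule. We mark quantities at $\ell+m/N$ by a subscript $+$.
The monomials of $Q$ have the form (\ref{mono}) without the factor $N$,
so the lowest-order expansion gives
\begin{equation}
QPV\Psi=q_0V\Psi+O(f^{1/2}).
\label{Q}
\end{equation}
The form of $U^\dag\partial_\ell U$ gives
$\|(U_+-U)\Psi\|\le C(\sqrt{NT}+T)/N$. Also $Y_{c+}-Y_c=O(f^{3/2})$ on
thermal vectors, and Duhamel's formula extends this bound to the
exponentials. Hence
\begin{equation}
V_+\Psi=V\Psi+O(f^{1/2}).
\label{V}
\end{equation}
Taylor's formula in $\ell$ shows that $Z_+-Z=\Delta+O(f^{3/2})$ on
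thermal vectors, where
\[
\Delta=me'+\frac{m^2e''}{2N}+\frac mN(E_1'+K').
\]
Here each $Z_r$ contributes $O(f^{r/2})$, and the remaining Taylor errors
are $O(T/N^2)$. Because $\Delta$ commutes with $Z$ and $\cN$, a further
use of Duhamel's formula gives
\begin{equation}
e^{-iZ_+t}\Psi=e^{-iZt}e^{-i\Delta t}\Psi+O(|t|f^{3/2}).
\label{ZZ}
\end{equation}

Take $\Psi=\rho_0^{1/2}$, and consider first the state
$PV\rho_0V^\dag P$. Its correlation function is
$\langle Qe^{-iHt}PV\Psi,\,e^{-iHt}QPV\Psi\rangle$. Recall that $Q$ is
bounded uniformly in $N$. By Eqs.~(\ref{duh}) and (\ref{Q}), the left
vector is $q_0Ve^{-iZt}\Psi$, up to the error in Eq.~(\ref{main}). To the
same accuracy, Eqs.~(\ref{duh})--(\ref{ZZ}) turn the right vector
successively into
\[
q_0e^{-iHt}P_+V_+\Psi,\qquad q_0V_+e^{-iZ_+t}\Psi,\qquad
q_0Ve^{-iZt}e^{-i\Delta t}\Psi .
\]
The scalar product is $|q_0|^2\Tr\rho_0e^{-i\Delta t}$, which is the main
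term of Eq.~(\ref{main}).

It remains to replace $V$ by $U$ in the initial state. The relative
entropy $S$ of the two states in the quasi-particle frame is
\[
S\big(e^{Y_c}\rho_0e^{-Y_c}\,\|\,\rho_0\big)
=\frac1T\Tr\rho_0\big(e^{-Y_c}Ke^{Y_c}-K\big)=O(f).
\]
Here the single commutator has zero average, and the double commutator is
$O(Nf^2)$. Pinsker's inequality,
$\|\rho-\tilde\rho\|_1^2\le2S(\rho\|\tilde\rho)$ \cite{op}, bounds the
trace distance by $O(f^{1/2})$. This changes $C(t)$ by $O(f^{1/2})$ at
all times, which proves part (i).

\section{The Canonical Ensemble}
\label{canon}

For part (ii) it suffices, again by Pinsker's inequality, to show that
$S(\rho_B\|\rho_G)\to0$. The state $\rho_0$ may be truncated to
$\cN\le N$ with negligible changes in trace norm and entropy. All states
involved then lie in a space of dimension $O(N^d)$. By Fannes' continuity
bound \cite{op}, the entropies of $\rho_B$ and $\rho_0$ differ
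negligibly. Using Eq.~(\ref{exp}) for the energy, we find
\begin{equation}
S(\rho_B\|\rho_G)=\ln\Tr Pe^{-(H-Ne-E_1)/T}-\ln\cZ+O(f^{1/2}).
\label{rel}
\end{equation}
We shall prove that for each small $\eta>0$ there is $c_\eta>0$ such
that, for large $N$,
\begin{equation}
\lambda_j(H)\ge Ne+E_1+\min\{(1-\eta)\lambda_j(K),\,c_\eta N\}-C\eta .
\label{low}
\end{equation}
The eigenvalues $\lambda_j$ are in increasing order, and $K$ is
restricted by Eq.~(\ref{rule}).

Given this bound, the trace in Eq.~(\ref{rel}) is at most
$e^{C\eta/T}$ times the sum of $\cZ$ at temperature $T/(1-\eta)$ and
$(N+1)^de^{-c_\eta N/T}$. The second term tends to zero, while $\cZ$ is
bounded below. The change of temperature raises $\ln\cZ$ by $O(\eta)$,
because $\langle K\rangle_T\le CT$. Thus the right side of
Eq.~(\ref{rel}) is at most $C\eta+o(1)$, and part (ii) follows.

To prove Eq.~(\ref{low}), choose smooth functions of
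$(\hat y_0,\hat y_1)$ with $\chi_1^2+\chi_2^2=1$. We take $\chi_1=1$ near
$(y_{0*},y_{1*})$, with compact support in $y_0,y_1>0$. In the occupation
basis $H$ has bounded range and matrix elements $O(N)$, so
\[
H=\chi_1H\chi_1+\chi_2H\chi_2+O(1/N).
\]

On the range of $\chi_2$ we have $H\ge N(e+c)$ for some $c>0$. Otherwise
there would be a sequence of states in that range with energy per
particle at most $e+o(1)$. By the quantum de Finetti theorem \cite{hm},
their reduced density matrices converge, along a subsequence, to those of
a mixture of pure condensates. Since $L$ is sharp, almost all of these
condensates have the limiting value of $\ell$, so they are minimizers.
Then $\hat y_i\to y_{i*}$ in mean square, which is impossible on the
range of $\chi_2$.

On the range of $\chi_1$ we may replace $H$ by
\[
H_c=\chi_0\tilde H\chi_0+N(e+c)(1-\chi_0^2),
\]
where $0\le\chi_0\le1$ is a similar cutoff equal to $1$ on the support of
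$\chi_1$. By the min-max principle,
$\lambda_j(H)\ge\min\{\lambda_j(H_c),N(e+c)\}-C/N$, with $H_c$ restricted
to $\Gamma=e^{2\pi iL/s}$.

The cutoff removes the singularities of the square roots. By the
semiclassical functional calculus \cite{ds}, $H_c/N$ is therefore a Weyl
operator with small parameter $1/N$. Its symbol
$p_0+p_1/N+O(N^{-2})$ is bounded with all derivatives. The function $p_0$
equals $E$ near $z_*$, exceeds $e$ everywhere else, and equals $e+c$
outside a compact set. We showed above that $p_1(z_*)=-\frac12\tr A$.

Let $E_2$ be the quadratic part of $E$ at $z_*$. Choose a smooth
nondecreasing function $w$, with $w(x)=x$ for small $x$ and $w$ constant
for large $x$, such that $p_0-e\ge(1-\eta/2)w(E_2)$. Since
$|p_1-p_1(z_*)|\le C_\eta w(E_2)^{1/2}$, the symbol
\[
p_0-e+\frac{p_1-p_1(z_*)}{N}-(1-\eta)w(E_2)+\frac{C_\eta'}{N^2}
\]
is nonnegative for a suitable $C_\eta'$. The Fefferman-Phong inequality
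\cite{fp} states that a nonnegative symbol with bounded derivatives has
Weyl quantization at least $-C/N^2$. The quantization of $w(E_2)$ differs
by $O(N^{-2})$ from $w$ applied to the quantization of $E_2$ \cite{ds}.
Consequently
\[
U^\dag H_cU\ge Ne-\tfrac12\tr A
+(1-\eta)N\,w\Big(\frac{K+\frac12\sum_k\epsilon_k}{N}\Big)
-\frac{C''_\eta}{N}.
\]
Both sides commute with $\Gamma_0$, and Eq.~(\ref{low}) follows from the
min-max principle. This completes the proof of the theorem.

\section{A Single Off-axis Vortex in the Lowest Landau Level}

We illustrate the theorem with a weakly interacting two-dimensional gas
in a harmonic trap, using oscillator units. The modes are
$\xi_k=\zeta^ke^{-|\zeta|^2/2}/\sqrt{\pi k!}$ with $\zeta=x+iy$, and
$h=1+l$. We first consider all $k\ge0$ and return to the cutoff below.

Let $D\xi_k=\sqrt k\,\xi_{k-1}$ and $\gamma=G/2\pi$. The contact
interaction is $P_0/2\pi$, where $P_j$ projects a pair onto relative
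angular momentum $j$. On symmetric pair states
\[
P_0=1-\tfrac14(D_1-D_2)^\dag(D_1-D_2)+W,\qquad
W=\sum_{j=4,6,\dots}\Big(\frac j2-1\Big)P_j\ge0 .
\]
Decompositions of this kind are known from studies of the yrast line
\cite{yrast}. The GPE energy becomes
\begin{equation}
\cE=1+\frac\gamma2+\Big(1-\frac\gamma4\Big)\ell
+\frac\gamma4|\langle D\rangle|^2
+\frac\gamma2\langle\phi\otimes\phi,W\phi\otimes\phi\rangle .
\label{lll}
\end{equation}

For $0<p<1$ take $u=\sqrt{1-p}\,\xi_0+\sqrt p\,\xi_1$. Let $\phi$ be its
magnetic translate by $-\sqrt{p(1-p)}$, which has $\langle D\rangle=0$.
Magnetic translations commute with $W$, so the last two terms of
Eq.~(\ref{lll}) vanish. This is the known precessing solution
\cite{biasi}. Its angular momentum, vortex displacement $a$ and frequency
are
\begin{equation}
\ell=p^2,\qquad a=(1+p)\sqrt{\frac{1-p}p},\qquad
\Omega_0=1-\frac{gN}{8\pi}.
\end{equation}
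Its first two amplitudes are proportional to $(1+p)\sqrt{1-p}$ and
$p^{5/2}$, so (B) holds with $s=1$.

The last two terms of Eq.~(\ref{lll}) are squares, and we can read off
the Hessian in the frame of $u$. The variations $\xi_0,\xi_1,\xi_2$ do
not contribute to the $W$ term. After the two constraints and the two
symmetries are removed, they leave only the translations. These form the
center-of-mass mode, whose frequency $\gamma/4$ does not depend on
$\ell$.

A variation $v=\sum_{k\ge3}v_k\xi_k$ contributes only to the $W$ term. It
gives
$\frac\gamma2\|W^{1/2}(u\otimes v+v\otimes u)\|^2\equiv\gamma\langle v,Jv\rangle$,
with no anomalous part. Inserting the expression for $P_0$ and using
$2\pi\int\xi_i^*\xi_j^*\xi_k\xi_n=2^{-(i+j)}(i+j)!/\sqrt{i!j!k!n!}$ for
$i+j=k+n$, we find that $J$ is tridiagonal:
\begin{equation}
J_{kk}=\frac{k-4+p}4+\frac{2+p(k-1)}{2^k},\qquad
J_{k,k+1}=-\sqrt{p(1-p)(k+1)}\,\Big(\frac14-\frac1{2^k}\Big),
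\qquad k\ge3 .
\label{J}
\end{equation}
The spectrum of $J$ is discrete. Its off-diagonal elements are negative,
so all components of its lowest eigenvector $v$ are positive. The part of
$u\otimes v+v\otimes u$ with total angular momentum $8$ and relative
angular momentum $4$ is a nonzero multiple of $v_8$, because
$\xi_1\otimes\xi_7$ has no such part. Hence $J>0$, and (A) holds.

We now restore the cutoff. In the norm given by $\sum_k k|z_k|^2$ the
function $E$ is analytic. Its Hessian is coercive, being positive and a
compact perturbation of $\frac\gamma4\sum_kk|z_k|^2$. For large $M$ the
restriction of $E$ to $k\le M$ therefore has a nondegenerate minimum,
which converges to $z_*$ together with its $\ell$ derivative. Thus (A)
and (B) hold with the cutoff. The frequencies and eigenspaces converge by
the Rayleigh-Ritz principle. Coercivity gives $\epsilon_k\ge ck$ and
$|\epsilon_k'|\le C\epsilon_k$ uniformly in $M$. By dominated
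convergence, the thermal shift (\ref{shift}) tends as $M\to\infty$ to
\begin{equation}
\delta\Omega=\frac{g}{4\pi p}\,
\Tr\Big[n_B(\gamma J)\,\frac{dJ}{dp}\Big].
\label{dO}
\end{equation}

The matrix $n_B(\gamma J)=\sum_{j\ge1}e^{-j\gamma J/T}$ has nonnegative
elements. For $p\ge1/2$ so does $dJ/dp$, and its diagonal elements exceed
$1/4$. We conclude that at every $T>0$
\begin{equation}
\delta\Omega\ge\frac{g}{16\pi p}\Tr n_B(\gamma J)>0
\qquad\text{for } a\le\tfrac32 .
\end{equation}
This range includes all positions within the rms radius of the
condensate, which is $\sqrt{1+\ell}<\sqrt2$. The sign agrees with the
trend found numerically at stronger coupling \cite{iso,zng}.

Near the axis the shift has a closed form. The free energy is analytic
and even in $\sqrt{1-p}$. Its derivative at $p=1$ therefore follows from
second-order perturbation theory in the off-diagonal part of
Eq.~(\ref{J}). The result is
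\begin{equation}
\lim_{a\to0}\delta\Omega=\frac g{2\pi}\sum_{k\ge3}c_k\,
n_B\Big(\gamma\Big[\frac{k-3}4+\frac{k+1}{2^k}\Big]\Big),\qquad
c_k=\frac12\Big(\frac14+\frac{k-1}{2^k}+r_k-r_{k-1}\Big),
\end{equation}
where $r_2=0$ and
$r_k=(k+1)(\frac14-2^{-k})^2/(\frac14-k2^{-k-1})$ for $k\ge3$. The first
coefficients are $c_3=3/4$, $c_4=27/64$ and $c_5=225/704$. For large $k$
they approach $1/4$. A highly excited atom thus simply removes its share
$g/8\pi$ from the interaction term in $\Omega_0$, whereas an atom in the
$k=3$ mode has three times that effect.

\section{Summary}

We have derived the finite-temperature precession of stable vortices and
vortex arrays from the many-body Hamiltonian, with an error bound.
Equation (\ref{main}) gives the frequency through first order in the
thermal fraction, together with the full line shape. It replaces the
self-consistent HFB calculation by derivatives of zero-temperature
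Bogoliubov energies, and it shows that the shifted line is also
broadened. In the lowest Landau level we verified the assumptions and
obtained the thermal shift explicitly.

The theorem is asymptotic in $N$ and requires a small thermal fraction.
Its constants depend on the basis and on the distance from the
exceptional values of $\ell$, and we have not evaluated them for the
parameters of Ref.~\cite{wh}. The shift is taken at fixed total angular
momentum. A comparison at fixed vortex position would in general add a
term of the same order, proportional to $e''$. When quasi-particle
collisions are resonant we expect the dephasing to become diffusive, as
observed in Ref.~\cite{wright}; that regime is not covered by our proof.

\end{document}
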